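# A one-page proof that smooth quantile-driven admission processes converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Feldman, Mansour, Oren and Tennenholtz proved that in a group growing by a smooth quantile-driven admission rule, the governing quantile converges to a deterministic limit. We give a one-page proof under the same hypotheses. It counts the members to the left of two fixed points instead of following the moving quantile. Its only probabilistic input is that a martingale with bounded increments is $o(n)$. The same argument gives an exponentially small failure probability.

## 1. The theorem and what was known

Fix $p\in(0,1)$. A group starts with $n_0\ge1$ members holding arbitrary opinions $X_1,\dots,X_{n_0}\in[0,1]$. Members $X_{n_0+1},X_{n_0+2},\dots$ then join one at a time. As in [1], rounds in which nobody is admitted are skipped.

Let $\mathcal F_n$ be the history up to the moment the group has $n$ members. Let $q_n\in[0,1]$ be any $\mathcal F_n$-measurable choice of $p$-quantile, meaning that
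$$\#\{i\le n:X_i<q_n\}\ \le\ pn\ \le\ \#\{i\le n:X_i\le q_n\}.\tag{1}$$

The process is *quantile-driven* if there are probability measures $\mu_q$ on $[0,1]$ such that, given $\mathcal F_n$, the next opinion $X_{n+1}$ has law $\mu_{q_n}$. It is *smooth* if the following two conditions hold.

* **(S1)** The function $f(q)=\mu_q[0,q]$ is continuous and strictly increasing.
* **(S2)** There are $c_1,c_2>0$ such that $c_1|I|^2\le\mu_q(I)\le c_2|I|$ for every $q$ and every interval $I\subseteq[0,1]$.

Since $f(0)=0$ and $f(1)=1$, there is a unique $\tau\in(0,1)$ with $f(\tau)=p$.

**Theorem 1.** *For every smooth quantile-driven process and every initial group, $q_n\to\tau$ almost surely.*

This is the main technical theorem of [1] (Theorem 3.2 in the arXiv version, whose numbering we use). It is stated there as follows: for each $\varepsilon>0$, with probability $1-o(1)$, we have $|q_n-\tau|<\varepsilon$ for all $n$ beyond some threshold. Theorem 1 gives this whether the threshold is read as random or deterministic.

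### Previous work

The only proof of the general theorem that I know is the original one [1, Appendix B]. It has four stages:

1. estimates of how many members the quantile passes in a short time (B.1, B.2);
2. upper and lower bounds on the number of members in all intervals, down to the shrinking length $n^{-1/10}$ (B.3, B.4);
3. an induction over blocks of about $n^{4/5}$ steps (B.5);
4. a second induction over epochs in which the group doubles (B.6 and the concluding argument).

Its failure probability has the form $\sum_{n\ge k}e^{-\Theta(n^{3/5})}$.

Feldheim and Feldheim [2] proved almost sure convergence for one family of rules, the veto rules, with general candidate distributions. They couple the quantile with a random walk in a changing environment. Kontalexi, Gelastopoulos and Analytis [3] prove convergence of the median in a related model, where newcomers either copy the median or respond to it monotonically. Neither theorem covers general smooth processes.

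### What is new

The contribution is the proof in Section 2. It replaces all four stages above by one short deterministic lemma. It needs no shrinking scale, no division of time into blocks, no coupling, and no estimate of the speed of the quantile.

The roles of the two bounds in (S2) were identified in [1], and the view of a point of nonzero drift as a barrier appears in [2]. Looking back to the start of a walk's current excursion is a standard device from queueing theory.

Sections 3 and 4 are not needed for Theorem 1. Section 3 improves the failure probability to an exponential one. Section 4 recovers the majority and veto theorems of [1].

## 2. Proof of Theorem 1

For $x\in[0,1]$, define the *surplus* at $x$ by
$$Z_n(x)=\#\{i\le n:X_i\le x\}-pn .$$
By (1), its sign locates the quantile:
$$Z_n(x)<0\ \Longrightarrow\ q_n>x,\qquad\qquad Z_n(x)>0\ \Longrightarrow\ q_n\le x.\tag{2}$$

Split the surplus into drift and noise. For $n_0\le m\le n$,
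$$Z_n(x)=Z_m(x)+\sum_{i=m}^{n-1}\big(\mu_{q_i}[0,x]-p\big)+M_n(x)-M_m(x),\tag{3}$$
where
$$M_n(x)=\sum_{i=n_0}^{n-1}\big(\mathbf 1\{X_{i+1}\le x\}-\mu_{q_i}[0,x]\big).$$
This is a martingale with increments in $[-1,1]$. Put $E_n(x)=\max_{n_0\le m\le n}|M_m(x)|$.

The Azuma–Hoeffding inequality [4, 5] says that such a martingale, started at $0$ and run for at most $n$ steps, ends with absolute value at least $t$ with probability at most $2e^{-t^2/(2n)}$. Hence
$$\mathbb P\big(E_n(x)\ge\eta n\big)\le 2n\,e^{-\eta^2n/2}\qquad(\eta>0).\tag{4}$$

The idea is that just below any eventual upper bound for the quantile, a negative surplus has nonnegative drift, so the surplus there is at least $-o(n)$. Moving slightly to the right adds linearly many members. This makes the surplus positive and so lowers the upper bound.

**Lemma.** *Let $0\le x<y\le1$ and $u>x$ satisfy $f(x)-c_2(u-x)\ge p$, and let $N\ge n_0$. On any trajectory with $q_i\le u$ for all $i\ge N$,*
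$$Z_n(y)\ \ge\ c_1(y-x)^2(n-n_0)-N-3E_n(x)-E_n(y)\qquad\text{for all }n\ge N.$$

*Proof.* If $i\ge N$ and $Z_i(x)<0$, then $x<q_i\le u$ by (2). Therefore
$$\mu_{q_i}[0,x]=f(q_i)-\mu_{q_i}(x,q_i]\ \ge\ f(x)-c_2(u-x)\ \ge\ p.\tag{5}$$

Given $n\ge N$, let $m$ be the least integer in $[N,n]$ such that $Z_i(x)<0$ for all $m\le i<n$. (The value $m=n$ qualifies vacuously.) Either $m=N$, or $Z_{m-1}(x)\ge0$ and so $Z_m(x)\ge-1$. In both cases $Z_m(x)\ge-N$. By (5), every term of the sum in (3) is nonnegative, so
$$Z_n(x)\ \ge\ -N-2E_n(x).$$

Next, take (3) with $m=n_0$ at $y$ and at $x$, and subtract. Since $Z_{n_0}(y)\ge Z_{n_0}(x)$ and $\mu_{q_i}(x,y]\ge c_1(y-x)^2$,
$$Z_n(y)-Z_n(x)\ \ge\ c_1(y-x)^2(n-n_0)-E_n(x)-E_n(y).$$
Add the last two inequalities. ∎

**Proof of Theorem 1.** By (4) and the Borel–Cantelli lemma, almost surely $E_n(x)=o(n)$ for all rational $x\in[0,1]$ simultaneously. Fix such a trajectory. The rest of the argument is deterministic, so our choices may depend on the whole trajectory.

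Suppose that $L=\limsup q_n>\tau$. Then $f(L)>p$. By continuity, there are rationals $0\le x<y<L<u$ with $f(x)-c_2(u-x)\ge p$, where $u>1$ is allowed. We have $q_i\le u$ from some time $N$ on, so the Lemma gives
$$Z_n(y)\ge c_1(y-x)^2n-o(n).$$
By (2), $q_n\le y<L$ for all large $n$, a contradiction. Thus $\limsup q_n\le\tau$ almost surely.

Finally, reflect. The opinions $1-X_i$ form a quantile-driven process with $(1-p)$-quantile $1-q_n$, and (S2) is preserved. The measures $\mu_q$ have no atoms, so $f$ is replaced by $q\mapsto1-f(1-q)$. This function satisfies (S1) and takes the value $1-p$ at $1-\tau$. Hence $\limsup(1-q_n)\le1-\tau$, that is, $\liminf q_n\ge\tau$ almost surely. ∎

## 3. An exponential bound

Iterating the Lemma a fixed number of times makes the theorem quantitative.

**Theorem 2.** *In the setting of Theorem 1, for every $\varepsilon>0$ there are $c,C>0$ such that*
$$\mathbb P\big(|q_n-\tau|\ge\varepsilon\text{ for some }n\ge K\big)\le Ce^{-cK}\qquad\text{for all }K\ge n_0 .$$
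*The constants depend only on $\varepsilon$, $p$, $(\mu_q)$ and $n_0$.*

*Proof.* By reflection it suffices to treat deviations $q_n\ge\tau+\varepsilon$, and we may assume $\tau+\varepsilon\le1$. Choose $h=1/d$, with $d$ a positive integer, so small that
$$4h\le\varepsilon\qquad\text{and}\qquad f(\tau+\varepsilon/2)-2c_2h\ge p.$$
Put $a=c_1h^2$ and $R=\lceil5/a\rceil$. By (S2), $a\le1$.

For $k\ge n_0$, let $G_k$ be the event that $E_n(x)\le an/8$ for all $n\ge k$ and all $x$ in the grid $\{0,h,\dots,1\}$. By (4),
$$\mathbb P(G_k^c)\le2(d+1)\sum_{n\ge k}n\,e^{-a^2n/128}=O\big(e^{-a^2k/256}\big).$$

Work on $G_k$. Suppose that $u\ge\tau+\varepsilon$ is a grid point, $N\ge k$, and $q_n\le u$ for all $n\ge N$. The Lemma applies with $x=u-2h$ and $y=u-h$, and gives
$$Z_n(u-h)\ \ge\ a(n-n_0)-N-\frac{an}2\ \ge\ \frac{an}2-2N\ >\ 0\qquad(n\ge RN).$$
So $q_n\le u-h$ for all $n\ge RN$.

Start from $u=1$ and $N=k$, and repeat this step at most $d$ times. We find that on $G_k$, we have $q_n<\tau+\varepsilon$ for all $n\ge R^dk$. Take $k=\lfloor K/R^d\rfloor$, and enlarge $C$ to cover $K<R^dn_0$. ∎

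## 4. The majority and veto rules

In both rules, each round presents two independent candidates, uniform on $[0,1]$. The results of this section are due to [1].

Relations (2)–(4) do not use smoothness. They also identify the limiting distribution of opinions. Suppose that $q_n\to\tau$ almost surely and that $\mu_q[0,x]\to\mu_\tau[0,x]$ as $q\to\tau$, for each $x$. Dividing (3) by $n$ shows that, almost surely, $\#\{i\le n:X_i\le x\}/n\to\mu_\tau[0,x]$ for every rational $x$. Thus the empirical distribution converges weakly to $\mu_\tau$.

### Majority

Here $p=1/2$, and the candidate closer to $q_n$ is admitted.

**Corollary 3.** *Almost surely, $q_n\to1/2$ and the empirical distribution converges weakly to the law with density $4\min(t,1-t)$.*

*Proof.* The winner lies in $I$ if both candidates do, and only if at least one does. So $|I|^2\le\mu_q(I)\le2|I|$.

For $q\le1/2$, the winner exceeds $2q$ with probability $(1-2q)^2$ and is otherwise distributed symmetrically about $q$. Hence $f(q)=2q-2q^2$ for $q\le1/2$. By symmetry, $f(1-q)=1-f(q)$. The process is therefore smooth with $\tau=1/2$, and Theorem 1 applies.

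The density of $\mu_q$ at $t$ is twice the length of $\{s\in[0,1]:|s-q|>|t-q|\}$. It is bounded, continuous in $q$, and equal to $4\min(t,1-t)$ at $q=1/2$. ∎

### Veto

Here the larger candidate is admitted if the average of the two is below $q_n$, and otherwise nobody is admitted. Assume $q_{n_0}>0$, since otherwise the group never grows. Then almost surely $q_n>0$ for all $n$. This rule is not smooth, but (2)–(4) handle it directly.

**Proposition 4.** *If $p<1/2$, then $q_n\to0$ almost surely. If $p>1/2$, then almost surely*
$$q_n\to\tau=\frac{2p+\sqrt{2p^2-p}}{1+2p}.$$

*Proof.* The density of $\mu_q$ on $[0,1]$ is proportional to $w_q(t)=\min\{t,(2q-t)^+\}$. So $F(q,x)=\mu_q[0,x]$ is continuous on $(0,1]\times[0,1]$.

For $q<q'$, the ratio $w_q/w_{q'}$ equals successively $1$, $(2q-t)^+/t$ and $(2q-t)^+/(2q'-t)$ on the set where $w_{q'}>0$. It is thus nonincreasing in $t$. The two normalized densities therefore cross once, and $F(q,x)$ is nonincreasing in $q$.

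Integration gives $f(q)=1/2$ for $q\le1/2$, and $1/f(q)=2-(2-1/q)^2$ for $q\ge1/2$. Set $\tau=0$ when $p<1/2$. In both cases, $f>p$ on $(\tau,1]$ and $f<p$ on $(0,\tau)$.

Fix a trajectory on which $E_n(x)=o(n)$ for all rational $x$. Let $L=\limsup q_n$ and $\ell=\liminf q_n$.

* If $L>\tau$, choose a rational $x<L$ with $F(L,x)>p$. Then $\liminf F(q_n,x)>p$, so $Z_n(x)\to+\infty$ by (3). By (2), $L\le x$, a contradiction.
* If $0<\ell<\tau$, choose a rational $x>\ell$ with $F(\ell,x)<p$. Then $\limsup F(q_n,x)<p$, so $Z_n(x)\to-\infty$. By (2), $\ell\ge x$, a contradiction.

It remains to show that $\mathbb P(\ell=0)=0$ when $\gamma=p-1/2>0$. Fix $k\ge2n_0$ and let $x=\frac12\min_{n_0<i\le k}X_i$. Almost surely $x\in(0,1/2]$ and $Z_k(x)\le n_0-pk<0$.

While $Z_i(x)<0$, we have $q_i>x$ and hence $F(q_i,x)\le F(x,x)=1/2$. If $\ell=0$, there is a first $n>k$ with $Z_n(x)\ge0$. At that time (3) gives
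$$M_n(x)-M_k(x)\ \ge\ pk-n_0+\gamma(n-k)\ \ge\ \gamma n .$$
Since $x$ is $\mathcal F_k$-measurable, we may apply the Azuma–Hoeffding inequality conditionally on $\mathcal F_k$. This gives $\mathbb P(\ell=0)\le\sum_{n>k}2e^{-\gamma^2n/2}$. Let $k\to\infty$. ∎
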